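\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\Ot}{\tilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{reminder}[1]{\smallskip
\noindent {\bf Reminder of #1. }\em}{\par\smallskip}

\title{Shortest Disjoint Pairs and Shortest Paths:\\ All-Pairs Equivalences and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing, for every two nodes $s,t$ of a weighted $n$-node graph, two disjoint paths from $s$ to $t$ of minimum total weight. On dense graphs the standard solution takes $O(n^3)$ time: run the algorithm of Suurballe and Tarjan [Networks 1984] from every source. To our knowledge, no truly subcubic algorithm was known even for unweighted graphs.

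We show that the second path costs only a polylogarithmic factor. For every $M$, the problem on directed graphs with weights in $\{1,\ldots,M\}$ has a randomized reduction to polylogarithmically many instances of all pairs shortest paths (APSP), each with $O(n)$ nodes and weights in the \emph{same} interval. For polynomially bounded weights the reduction can be made deterministic. A reduction in the other direction is easy, so the two problems are equivalent in every weight range.

With known APSP algorithms this gives $n^{2.4999+o(1)}$ time for unweighted graphs and deterministic $O(n^{2.9964})$ time for polynomially bounded weights. The bounds hold for edge-disjoint and for node-disjoint paths, and include a compact representation of all the paths. In undirected graphs they give a minimum weight cycle through every two nodes.
\end{abstract}

\section{Introduction}

This paper is about finding shortest \emph{pairs} of disjoint paths. For nodes $s\neq t$ of a weighted graph, let $c[s,t]$ be the minimum total weight of two edge-disjoint paths from $s$ to $t$. This is the price of the cheapest connection that survives the loss of any one edge. Suurballe~\cite{Suu74} showed in 1974 that $c[s,t]$ can be found with two shortest path computations. Ten years later, Suurballe and Tarjan~\cite{ST84} handled one source and all targets in $O(m\log_{1+m/n}n)$ time, where $n$ and $m$ are the numbers of nodes and edges. Hence for a single pair, and for a single source, two disjoint paths are essentially as easy to find as one path.

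We ask whether the same is true for all pairs. In the \emph{all pairs shortest disjoint paths} problem (APDP) one must compute $c[s,t]$ for all $s\neq t$. We also require a data structure of size $O(n^2)$ that returns an optimal pair of paths in time proportional to its number of edges. Running the Suurballe--Tarjan algorithm $n$ times solves APDP in cubic time on dense graphs, and we know of no earlier polynomial improvement for any range of weights. We answer the question for directed graphs: APDP and all pairs shortest paths (APSP) have the same complexity up to polylogarithmic factors.

\paragraph{Disjoint paths and APSP.}
Subcubic algorithms for APSP with small weights have been known for a long time. For directed graphs with integer weights bounded by $M$, Zwick's algorithm~\cite{Zwi02} takes $\Ot(M^{1/(4-\omega)}n^{2+1/(4-\omega)})$ time. (Here $\omega\leq 9/4$~\cite{Ope26} is the exponent of matrix multiplication.) Recently, Alman and Vassilevska Williams~\cite{AV26} presented an $O(n^{2.9995})$-time algorithm for all polynomially bounded weights. Saha and Ye~\cite{SY26} improved this to deterministic $\Ot(n^{2.9963432})$ time. For unweighted directed graphs, Uzna\'nski~\cite{Uzn26} combined~\cite{AV26} with new bounds on rectangular matrix multiplication and obtained $n^{2.4999+o(1)}$ time.

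Matrix multiplication also helps when one only asks whether disjoint paths \emph{exist}. Georgiadis, Graf, Italiano, Parotsidis and Uzna\'nski~\cite{GGIPU17} decide this for two paths and all pairs in $O(n^\omega\log n)$ time, and Akmal and Jin~\cite{AJ23} decide it for $p$ paths in $\Ot((pn)^\omega)$ time. These algorithms do not minimize the weight of the paths. For $p$ paths of minimum total weight, Bil\`o, D'Angelo, Gual\`a, Leucci, Proietti and Rossi~\cite{BDGLPR22} gave an $O(pn^2(p+\log n))$-time single-source algorithm, which is again cubic when run from all sources.

Fast APSP algorithms build long paths by concatenating short ones. For pairs of paths this fails in two ways. Cutting a pair in the middle exposes two nodes instead of one. Moreover, two disjoint pairs placed end to end need not form a disjoint pair, so their weights may add up to less than the true answer. One can instead look for a single augmenting path, but then each of the $n^2$ node pairs has its own residual graph. We show how to search all of these residual graphs together.

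\paragraph{Our results: reductions and algorithms.}
Our first reduction is deterministic and increases the weights by a polynomial factor.

\begin{theorem}\label{thm:det}
Let $G$ be a directed $n$-node graph with weights in $\{1,\ldots,M\}$. APDP in $G$ can be solved deterministically with $O(\log^5 n)$ distance products of $n\times n$ matrices whose finite entries are $O(n^2M)$, and $O(n^2\log^5 n)$ additional time.
\end{theorem}

Using, for instance, the distance product algorithm of~\cite{SY26}, we get:

\begin{corollary}\label{cor:det}
APDP in directed graphs with polynomially bounded positive integer weights can be solved deterministically in $O(n^{2.9964})$ time.
\end{corollary}

Algorithms for small weights run in time polynomial in $M$, so they cannot absorb the factor $n^2$ in Theorem~\ref{thm:det}. Our second reduction does not increase the weights at all.

\begin{theorem}\label{thm:small}
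Let $G$ be a directed $n$-node graph with weights in $\{1,\ldots,M\}$. APDP in $G$ can be solved, with high probability, using $\log^{O(1)}n$ APSP computations on directed graphs with $O(n)$ nodes and weights in $\{1,\ldots,M\}$, and $\Ot(n^2)$ additional time.
\end{theorem}

The algorithms of~\cite{Zwi02} and~\cite{Uzn26} then give:

\begin{corollary}\label{cor:small}
With high probability, APDP can be solved in $\Ot(M^{1/(4-\omega)}n^{2+1/(4-\omega)})$ time in directed graphs with weights in $\{1,\ldots,M\}$, and in $n^{2.4999+o(1)}$ time in unweighted directed graphs.
\end{corollary}

In the node-disjoint version of APDP, the two paths must be distinct and may share only $s$ and $t$. In an undirected graph, this version asks for a minimum weight simple cycle through every two nodes.

\begin{theorem}\label{thm:variants}
Theorems~\ref{thm:det} and~\ref{thm:small} also hold for node-disjoint paths. For both kinds of disjointness they also hold when $G$ is undirected.
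\end{theorem}

\paragraph{Our results: equivalences.}
APSP is easily encoded in APDP, so our reductions are tight. In the following statement, time bounds are nondecreasing and at least $n^2$, and algorithms may be randomized.

\begin{theorem}\label{thm:equiv}
Consider directed graphs with weights in $\{1,\ldots,M\}$. A $T(n,M)$-time algorithm for APSP yields an $\Ot(T(O(n),M))$-time algorithm for APDP. A $T(n,M)$-time algorithm for APDP yields an $O(T(4n,M))$-time algorithm for APSP. Both statements hold for edge-disjoint and for node-disjoint paths.
\end{theorem}

Our results concern two paths only. Also, for undirected graphs with small weights we obtain the running time of \emph{directed} APSP, which may not be optimal there. We return to these points in Section~\ref{s-discuss}.

\section{Preliminaries}

Until Section~\ref{s-discuss}, $G=(V,E,w)$ is a directed graph with $V=\{0,\ldots,n-1\}$ and $w:E\rightarrow\{1,\ldots,M\}$, and disjoint means edge-disjoint. There are no loops or parallel edges, but $(u,v)$ and $(v,u)$ may both be present. Paths are simple, while walks may repeat nodes. The distance from $s$ to $t$ is $d[s,t]$. We set $c[s,t]=\infty$ if there are no two disjoint paths from $s$ to $t$. If $t\neq s$ is reachable from $s$, the \emph{excess} of the pair is
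\[
x[s,t]=c[s,t]-2d[s,t]\geq 0 .
\]
We put $x[s,s]=0$, and $x[s,t]=\infty$ if $t$ is not reachable from $s$.

The \emph{distance product} of two matrices is $(A\star B)[i,j]=\min_k A[i,k]+B[k,j]$. An index $k$ that attains a finite minimum is a \emph{witness} for the entry. Machine words have $O(\log(nM))$ bits, and $\Ot$ hides factors polylogarithmic in $n$. As usual, bounds involving $\omega$ suppress an $o(1)$ term in the exponent.

\paragraph{Consistent paths.}
Choose a shortest path $\pi(s,t)$ for every pair with $d[s,t]<\infty$. The choice is \emph{consistent} if every subpath of a chosen path is itself chosen. Then the paths leaving $s$ form a tree $T_s$, and the paths entering $t$ form a tree $T^t$. For a tree $T$, we write $T[a,b]$ for the set of nodes on the tree path between $a$ and $b$, including both ends and ignoring edge directions. We fix a consistent choice for now, and compute one in Sections~\ref{s-large} and~\ref{s-small}.

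\paragraph{Residual graphs.}
The graph $G_{st}$ is obtained from $G$ by replacing every edge $(a,b)$ of $\pi(s,t)$ with a \emph{backward} edge $(b,a)$ of weight $-w(a,b)$. Backward edges are kept distinct from the original edges, and $G_{ss}=G$. Distances in $G_{st}$ are denoted by $d_{st}[\cdot,\cdot]$.

Given the source $s$, the \emph{reduced weight} of an edge $(a,b)$ whose ends are reachable from $s$ in $G$ is its weight plus $d[s,a]-d[s,b]$. Reduced weights are nonnegative, and they are zero on the edges of $T_s$ and on backward edges. Consequently $G_{st}$ has no negative cycle. The reduced weight of a walk from $s$ to $y$ is its weight minus $d[s,y]$. We use the classical fact~\cite{Suu74} that for $s\neq t$ with $d[s,t]<\infty$,
\[
c[s,t]=d[s,t]+d_{st}[s,t].
\]
In other words, $x[s,t]$ is the reduced distance from $s$ to $t$ in $G_{st}$. When it is finite, let $h[s,t]\leq n-1$ be the least number of edges on a shortest path from $s$ to $t$ in $G_{st}$. In particular $h[s,s]=0$.

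\section{Our approach}\label{s-approach}

We compute the excesses in rounds, for geometrically growing values of $h$. To do so we cut the shortest path from $s$ to $t$ in $G_{st}$ at a node $y$ near its middle. The weight of each half depends on the three nodes $s,y,t$, and we cannot afford a table indexed by triples. The following lemma recovers this weight from a table indexed by pairs. Part (a) is, in substance, the principle behind the labeling algorithm of Suurballe and Tarjan~\cite{ST84}. We prove it directly, since we also need the bound on the number of edges in part (b).

\begin{lemma}[Tree path]\label{lem:tree}
Let $y$ and $t$ be reachable from $s$ in $G$, and let $K=T_s[y,t]$.
\begin{itemize}
\item[(a)] $d_{st}[s,y]=d[s,y]+\min_{v\in K}x[s,v]$.
\item[(b)] Let $P$ be a shortest path from $s$ to $y$ in $G_{st}$, and let $v$ be its first node in $K$. Then $v$ attains the minimum in (a), and $h[s,v]$ is at most the number of edges of $P$.
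\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ be the lowest common ancestor of $y$ and $t$ in $T_s$. For each $v\in K$, the path $\pi(s,v)$ consists of $\pi(s,z)$ followed by edges with both ends in $K$. Therefore all the graphs $G_{sv}$ with $v\in K$, including $G_{st}$, have the same edges with tail outside $K$.

Call a path that starts at $s$ an \emph{entry path} if its last node is in $K$ and its other nodes are not. (If $s\in K$, the only entry path is the empty one.) By the previous paragraph, all the graphs $G_{sv}$ with $v\in K$ have the same entry paths. Let $\mu$ be the minimum reduced weight of an entry path, or $\infty$ if there is none.

Any path from $s$ to a node of $K$ begins with an entry path, and reduced weights are nonnegative. So $x[s,v]\geq\mu$ for every $v\in K$, and the reduced distance from $s$ to $y$ in $G_{st}$ is also at least $\mu$. This proves (a) if $\mu=\infty$.

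Otherwise, take an entry path of reduced weight $\mu$ and let $v$ be its last node. Viewed in $G_{sv}$, it shows that $x[s,v]=\mu$. In $G_{st}$ we extend it to $y$ by the following \emph{tree walk}. If $v$ is between $z$ and $t$, we first climb to $z$ on backward edges. We then descend to $y$ on edges of $T_s$. These edges lie below $z$ on the side of $y$, so they are not on $\pi(s,t)$ and are present in $G_{st}$. The tree walk stays in $K$ and has reduced weight zero. This proves (a).

In (b), the path $P$ has reduced weight $\mu$, so its prefix ending at $v$ is an entry path of reduced weight $\mu$. This prefix is a shortest path from $s$ to $v$ in $G_{sv}$, and both claims follow.
\end{proof}

Reversing all the edges of $G$ preserves consistency, exchanges the two kinds of trees, and transposes the matrices $d$, $x$ and $h$. Hence the lemma has a mirror image. If $y$ and $s$ can reach $t$, then
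\begin{equation}\label{eq:mirror}
d_{st}[y,t]=d[y,t]+\min_{v\in T^t[y,s]}x[v,t].
\end{equation}
Moreover, if a shortest path from $y$ to $t$ in $G_{st}$ has at most $\ell$ edges, then the minimum is attained at a node $v$ with $h[v,t]\leq\ell$. This is why we need consistency: both halves must refer to the same graph $G_{st}$.

We can now set up the rounds. Call a matrix $X$ an \emph{$\ell$-estimate} if
\begin{itemize}
\item $X[s,t]\geq x[s,t]$ for all $s,t$, and
\item $X[s,t]=x[s,t]$ whenever $x[s,t]$ is finite and $h[s,t]\leq\ell$.
\end{itemize}
Given $X$, define
\[
L_s(y,t)=\min_{v\in T_s[y,t]}X[s,v],\qquad R_t(y,s)=\min_{v\in T^t[y,s]}X[v,t],
\]
where the value is $\infty$ if one of the two nodes is not in the tree. For a set $S\subseteq V$ and a pair $s\neq t$ with $d[s,t]<\infty$, let
\begin{equation}\label{eq:F}
F_S[s,t]=\min_{y\in S\setminus\{s,t\}}\ \bigl(d[s,y]+L_s(y,t)\bigr)+\bigl(d[y,t]+R_t(y,s)\bigr).
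\end{equation}

\begin{lemma}\label{lem:bridge}
Let $X$ be an $\ell$-estimate. Then $F_S[s,t]\geq d[s,t]+x[s,t]$. Suppose that a shortest path from $s$ to $t$ in $G_{st}$ has an inner node $y\in S$ with at most $\ell$ edges on each side. Then equality holds, it is attained at $y$, and both parenthesized terms for $y$ in~\eqref{eq:F} are at most $\ell M$.
\end{lemma}

\begin{proof}
Since $X\geq x$, Lemma~\ref{lem:tree}(a) and~\eqref{eq:mirror} show that the two terms are at least $d_{st}[s,y]$ and $d_{st}[y,t]$. The graph $G_{st}$ has no negative cycle, so their sum is at least $d_{st}[s,t]=d[s,t]+x[s,t]$.

Now let $y$ be as in the statement. The two parts of the path are shortest paths in $G_{st}$ with at most $\ell$ edges. By Lemma~\ref{lem:tree}(b) and its mirror image, both minima of $x$ are attained at pairs on which $X$ is exact. Hence the two terms equal the weights of the two parts. Each is at most $\ell M$, and their sum is $d_{st}[s,t]$.
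\end{proof}

Formula~\eqref{eq:F} never underestimates, so it needs no further check of disjointness. However, it is not a distance product, because its first term depends on $t$ and its second term depends on $s$. In Section~\ref{s-large} we write it as a minimum of $O(\log^4 n)$ distance products. In Section~\ref{s-small} we evaluate these products without increasing the weights. Both sections compute the values $c[s,t]$, and Section~\ref{s-paths} adds the paths.

\section{Disjoint paths in graphs with polynomially bounded weights}\label{s-large}

In this section we prove the following theorem, apart from the representation of the paths.

\begin{reminder}{Theorem~\ref{thm:det}}
Let $G$ be a directed $n$-node graph with weights in $\{1,\ldots,M\}$. APDP in $G$ can be solved deterministically with $O(\log^5 n)$ distance products of $n\times n$ matrices whose finite entries are $O(n^2M)$, and $O(n^2\log^5 n)$ additional time.
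\end{reminder}

\paragraph{Separating the variables.}
We show that the matrix of path minima of a tree is, off its diagonal, a distance product with polylogarithmic inner dimension. Let $q=4\lceil\log_2 n\rceil^2$.

\begin{lemma}\label{lem:rank}
Let $T$ be a tree on a subset of $V$ whose nodes have labels in $\mathbb{Z}_{\geq0}\cup\{\infty\}$. In $O(n\log^2 n)$ time one can compute functions $\alpha_i,\beta_i:V\rightarrow\mathbb{Z}_{\geq0}\cup\{\infty\}$, for $1\leq i\leq q$, with the following property. If $y,t$ are distinct nodes of $T$, then
\[
\min_{1\leq i\leq q}\ \alpha_i(y)+\beta_i(t)
\]
is the minimum label on $T[y,t]$. For all other $y,t\in V$ this expression is $\infty$.
\end{lemma}

\begin{proof}
Let $N$ be the number of nodes of $T$, and let $\lambda(y,t)$ be the minimum label on $T[y,t]$. Delete the nodes one at a time in nondecreasing order of label. At each moment, the \emph{classes} are the components of the remaining forest and the singletons of the deleted nodes. They partition the nodes, and each deletion refines the partition. Two distinct nodes $y,t$ are in different classes exactly when a node of $T[y,t]$ has been deleted. So the deletion that separates them has label $\lambda(y,t)$.

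Fix a level $j\geq1$ with $2^j\leq N$. For a node $y$, consider the first deletion after which the class of $y$ has fewer than $2^j$ nodes. Let $C_j(y)$ be the class of $y$ just after this deletion, and let $f_j(y)$ be the label of the deleted node. All nodes of $C_j(y)$ shared the class of $y$ up to this moment, so they have the same set $C_j$. Thus the sets $C_j(\cdot)$ partition the nodes. We claim that for $y\neq t$,
\begin{equation}\label{eq:levels}
\lambda(y,t)=\min_{j:\ C_j(y)\neq C_j(t)}\ \min\{f_j(y),f_j(t)\}.
\end{equation}
If $C_j(y)\neq C_j(t)$, then $t\notin C_j(y)$, so $y$ and $t$ are separated by the time $C_j(y)$ is formed. Hence $\lambda(y,t)\leq f_j(y)$, and similarly $\lambda(y,t)\leq f_j(t)$.

Conversely, let $C$ be the class of $y$ and $t$ just before they are separated. One of them, say $y$, moves to a class $C'$ with $|C'|\leq|C|/2$. Let $2^j$ be the least power of two exceeding $|C'|$. Then $|C'|<2^j\leq|C|$. So $C_j(y)=C'$, which does not contain $t$, and $f_j(y)=\lambda(y,t)$. This proves~\eqref{eq:levels}.

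Name each set $C_j(\cdot)$ by the $\lceil\log_2n\rceil$ bits of its smallest node. Two sets of the same level differ exactly when their names differ in some bit. (A bitwise comparison of names is also used in~\cite{GGIPU17}.) For every level $j$, bit position $k$ and $b\in\{0,1\}$, let $U$ be the set of nodes of $T$ whose level-$j$ name has bit $b$ in position $k$, and let $U'$ be the remaining nodes of $T$. We create two pairs of functions:
\begin{itemize}
\item $\alpha=f_j$ on $U$, and $\beta=0$ on $U'$;
\item $\alpha=0$ on $U$, and $\beta=f_j$ on $U'$.
\end{itemize}
All other values are $\infty$. The minimum of $\alpha(y)+\beta(t)$ over these pairs is the right side of~\eqref{eq:levels}, and it is $\infty$ if $y=t$ or if one of the nodes is outside $T$. There are at most $q$ pairs, and we pad the list with functions that are $\infty$ everywhere.

To compute $C_j$ and $f_j$, undo the deletions in reverse order using a union--find structure. When several classes merge into $C$, record each merged class $C'$, with its name and the current label, at all of its nodes and for all $j$ with $|C'|<2^j\leq|C|$. Each node gets one record per level, so this takes $O(n\log n)$ time. Writing down the functions takes $O(nq)$ time.
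\end{proof}

\paragraph{The reduction to distance products.}
Let $X$ be an $\ell$-estimate and let $S\subseteq V$. For every $s$, apply Lemma~\ref{lem:rank} to $T_s$ with the labels $X[s,\cdot]$, and call the resulting functions $\alpha^s_i,\beta^s_i$. For every $t$, apply it to $T^t$ with the labels $X[\cdot,t]$, and call the functions $\gamma^t_j,\delta^t_j$. For $1\leq i,j\leq q$ define an $n\times|S|$ matrix $A_i$ and an $|S|\times n$ matrix $B_j$ by
\[
A_i[s,y]=d[s,y]+\alpha^s_i(y),\qquad B_j[y,t]=d[y,t]+\gamma^t_j(y).
\]
Exchanging the order of the minima in~\eqref{eq:F} gives
\begin{equation}\label{eq:products}
F_S[s,t]=\min_{i,j}\ (A_i\star B_j)[s,t]+\beta^s_i(t)+\delta^t_j(s).
\end{equation}
The choices $y=s$ and $y=t$ contribute $\infty$ to the right side, by the last sentence of Lemma~\ref{lem:rank}.

Before multiplying, we replace every entry of $A_i$ and $B_j$ that exceeds $\ell M$ by $\infty$. Let $F'_S[s,t]\geq F_S[s,t]$ be the resulting value of~\eqref{eq:products}. Suppose that $S$ contains a node $y$ as in Lemma~\ref{lem:bridge}, and let $i,j$ attain $L_s(y,t)$ and $R_t(y,s)$. As $\beta^s_i$ and $\delta^t_j$ are nonnegative, $A_i[s,y]$ and $B_j[y,t]$ are at most $\ell M$ and are not replaced. So in this case $F'_S[s,t]=d[s,t]+x[s,t]$. The whole procedure is Algorithm~\ref{alg:main}.

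\begin{algorithm}[t]
\caption{Disjoint-Pairs($G$)}\label{alg:main}
compute $d$ and the trees $T_s,T^t$ of a consistent choice of paths\;
set $X$ to $0$ on the diagonal and to $\infty$ elsewhere\;
\ForEach{edge $(s,t)\in E$ that is not the path $\pi(s,t)$}{$X[s,t]\gets w(s,t)-d[s,t]$\;}
$\ell\gets1$\;
\While{$\ell<n$}{
choose $S\subseteq V$ and compute $F'_S$ from $X$\;
\ForEach{$s\neq t$ with $d[s,t]<\infty$}{$X[s,t]\gets\min\{X[s,t],\ F'_S[s,t]-d[s,t]\}$\;}
$\ell\gets\lceil3\ell/2\rceil$\;
}
\Return $2d[s,t]+X[s,t]$ for all $s\neq t$\;
\end{algorithm}

For each pair $s\neq t$ with finite excess, fix a shortest path from $s$ to $t$ in $G_{st}$ with $h[s,t]$ edges. The pair is \emph{due} in the round with parameter $\ell$ if $\ell<h[s,t]\leq\lceil3\ell/2\rceil$. Its \emph{middle nodes} are the nodes of the fixed path with at most $\ell$ edges on each side. They differ from $s$ and $t$, and their number is
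\begin{equation}\label{eq:middle}
2\ell-h[s,t]+1\geq\ell/2 .
\end{equation}

\begin{lemma}\label{lem:correct}
If in every round $S$ contains a middle node of every due pair, then Algorithm~\ref{alg:main} returns $c[s,t]$ for all $s\neq t$.
\end{lemma}

\begin{proof}
We show that $X$ is an $\ell$-estimate whenever the loop condition is tested. No backward edge of $G_{st}$ leaves $s$. So $G_{st}$ has a one-edge path from $s$ to $t$ exactly when $(s,t)\in E$ and this edge is not $\pi(s,t)$. Its reduced weight is $w(s,t)-d[s,t]$. Hence the initial matrix is a $1$-estimate.

By Lemma~\ref{lem:bridge}, a round never lowers an entry below $x$, so exact entries stay exact. As we saw above, a middle node in $S$ makes the entry of a due pair exact. So the round produces a $\lceil3\ell/2\rceil$-estimate. At the end $\ell\geq n$, and therefore $X=x$.
\end{proof}

For Theorem~\ref{thm:det} we take $S=V$. There are $O(\log n)$ rounds, each with $q^2=O(\log^4n)$ products and $O(n^2q^2)$ additional time.

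\paragraph{Choosing the paths.}
The matrix $d$ is obtained with $O(\log n)$ products by repeated squaring. To break ties among shortest paths we prefer nodes that come early in a fixed order, following Gu and Ren~\cite{GR21}. Give the nodes distinct ranks $r(v)\in\{0,\ldots,n-1\}$, and let $\pi(s,t)$ be the shortest path from $s$ to $t$ that maximizes the sum of $2^{-r(v)}$ over its nodes.

The sum determines the node set. As the weights are positive, a shortest path visits its nodes in increasing order of distance from $s$, so the node set determines the path. Thus $\pi(s,t)$ is unique. Replacing a subpath of $\pi(s,t)$ by another shortest path with the same ends gives a shortest walk, which is again a path. Hence every subpath is itself a maximizer, and the choice is consistent.

For $s\neq t$ with $d[s,t]<\infty$, let
\[
W(s,t)=\{y\notin\{s,t\}:\ d[s,y]+d[y,t]=d[s,t]\}.
\]
If $W(s,t)$ is empty, then $\pi(s,t)$ is the edge $(s,t)$. Otherwise, let $k=k(s,t)$ be the node of least rank in $W(s,t)$. Since $2^{-r(k)}$ exceeds the total contribution of all later nodes, $\pi(s,t)$ passes through $k$. Its first edge is that of $\pi(s,k)$, and its last edge is that of $\pi(k,t)$. So, given all the nodes $k(s,t)$, we can build all the trees in $O(n^2\log n)$ time by processing the pairs in increasing order of distance.

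Here we take $r(v)=v$. Let $D$ be $d$ with its diagonal set to $\infty$. The set $W(s,t)$ is nonempty exactly when $(D\star D)[s,t]=d[s,t]$, and then $k(s,t)$ is the smallest witness of this entry. Smallest witnesses cost one distance product: multiply both matrices by $n$, add $y$ to column $y$ of the first, and read the witness from the result modulo $n$. We obtain witnesses for the products $A_i\star B_j$ in the same way, for use in Section~\ref{s-paths}. All finite entries are then $O(n^2M)$, as required.

\section{Disjoint paths in graphs with weights in $\{1,\ldots,M\}$}\label{s-small}

We now run Algorithm~\ref{alg:main} using only graphs whose weights are at most $M$.

\begin{reminder}{Theorem~\ref{thm:small}}
Let $G$ be a directed $n$-node graph with weights in $\{1,\ldots,M\}$. APDP in $G$ can be solved, with high probability, using $\log^{O(1)}n$ APSP computations on directed graphs with $O(n)$ nodes and weights in $\{1,\ldots,M\}$, and $\Ot(n^2)$ additional time.
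\end{reminder}

One APSP computation gives $d$. Two parts of Section~\ref{s-large} use larger numbers: the entries of $A_i$ and $B_j$ grow with $\ell$, and the search for witnesses multiplies all entries by $n$. We treat them in turn.

\paragraph{Sampling the middle nodes.}
As in Zwick's algorithm~\cite{Zwi02}, we shrink $S$ as the entries grow. In the round with parameter $\ell$, let $S$ be the set obtained from $\lceil12(n/\ell)\ln n\rceil$ independent uniform draws from $V$. The middle nodes of a pair depend on $G$ and on the paths $\pi$, but not on these draws. By~\eqref{eq:middle}, $S$ misses all the middle nodes of a due pair with probability at most
\[
\Bigl(1-\frac{\ell}{2n}\Bigr)^{12(n/\ell)\ln n}\leq n^{-6}.
\]
Every pair is due in at most one round. So the condition of Lemma~\ref{lem:correct} holds with probability at least $1-n^{-4}$.

\paragraph{Weight reduction.}
The products now have inner dimension $O((n/\ell)\log n)$ and entries at most $\ell M$. Such products reduce to APSP by the construction of Chan, Vassilevska Williams and Xu~\cite{CVX21}, which we recall.

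\begin{lemma}\label{lem:product}
Let $1\leq\ell=O(n)$. The distance product of an $n\times p$ matrix $A$ and a $p\times n$ matrix $B$ with entries in $\{0,\ldots,\ell M\}\cup\{\infty\}$ reduces to $O(1+p\ell/n)$ APSP computations on directed graphs with $O(n)$ nodes and weights in $\{1,\ldots,M\}$, with $O(n^2)$ additional time for each.
\end{lemma}

\begin{proof}
Split the inner indices into blocks of at most $\lceil n/\ell\rceil$ indices. It suffices to compute the product for each block. Create a node $u_i$ for every row of $A$ and a node $v_j$ for every column of $B$. For every index $y$ in the block, create a directed path $y_{-\ell},\ldots,y_0,\ldots,y_\ell$ whose edges have weight $M$. This gives $O(n)$ nodes.

If $A[i,y]=aM+a'$ with $0\leq a'<M$, add the edge $(u_i,y_{-a})$ of weight $a'+1$. If $B[y,j]=bM+b'$ with $0\leq b'<M$, add the edge $(y_b,v_j)$ of weight $b'+1$. A path from $u_i$ to $v_j$ uses exactly one index $y$, and its weight is $A[i,y]+B[y,j]+2$.
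\end{proof}

Thus each product $A_i\star B_j$ costs $O(\log n)$ APSP computations. For witnesses we use the standard method of isolating them by random subsets~\cite{AGMN92,Sei95}.

\begin{lemma}\label{lem:witness}
Fix a constant $C$ and consider a distance product with all dimensions at most $n$. Using $O(\log^4n)$ restrictions of the product to subsets of the inner indices, and $\Ot(n^2)$ additional time, one can find with high probability a witness for every finite entry, and all witnesses of every entry that has at most $C\log n$ of them.
\end{lemma}

\begin{proof}
Compute the full product first. For each $1\leq i\leq\lceil\log_2n\rceil+1$, draw $\Theta(\log^2n)$ subsets $Z$, each containing every index independently with probability $2^{-i}$. For each $Z$ and each bit position, restrict the product to the indices of $Z$ that have a $1$ in that position. If $Z$ contains exactly one witness of an entry, then the restrictions that preserve the value of the entry spell out the bits of this witness. Each candidate is verified in constant time.

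Suppose that an entry has $g$ witnesses, and take $i$ with $2g\leq2^i<4g$. A given witness is the only one in $Z$ with probability $2^{-i}(1-2^{-i})^{g-1}\geq1/(8g)$. These $g$ events are disjoint, so some witness is isolated with probability at least $1/8$. Both claims follow by a union bound over entries and witnesses.
\end{proof}

\paragraph{Choosing the paths.}
It remains to find the nodes $k(s,t)$. Gu and Ren~\cite{GR21} compute consistent shortest path trees in the time of Zwick's algorithm, and we put their approach in the form of a reduction. Let the ranks be a uniformly random permutation. For every power of two $\ell\leq n$, let $S_\ell$ be the first $\min\{n,\lceil6(n/\ell)\ln n\rceil\}$ nodes in this order. Let $D_\ell$ be $d$ with the diagonal and all entries above $2\ell M$ set to $\infty$. Apply Lemmas~\ref{lem:product} and~\ref{lem:witness} to $D_\ell\star D_\ell$ with the inner index restricted to $S_\ell$. For each pair $(s,t)$, keep the node of least rank among all reported witnesses that belong to $W(s,t)$.

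Suppose that $\ell\leq|W(s,t)|<2\ell$. A shortest path from $s$ to $t$ has at most $|W(s,t)|+1\leq 2\ell$ edges, so $d[s,t]\leq2\ell M$. The set $S_\ell$ misses $W(s,t)$ with probability at most $n^{-6}$, and if it meets $W(s,t)$ then it contains $k(s,t)$. The expected size of $S_\ell\cap W(s,t)$ is $O(\log n)$. By the Chernoff bound for sampling without replacement, its size is $O(\log n)$ with high probability. When these events occur, $S_\ell\cap W(s,t)$ is exactly the set of witnesses of the entry $(s,t)$, and all of them are reported. So we find $k(s,t)$. If $W(s,t)$ is empty, no node is kept.

This gives all the values $c[s,t]$ within the bounds of Theorem~\ref{thm:small}. By Lemma~\ref{lem:witness}, we also get a witness for every finite entry of every product $A_i\star B_j$.

\section{Recovering the paths}\label{s-paths}

For each source $s$ we construct a subgraph with fewer than $2n$ edges in which all the values $c[s,\cdot]$ are preserved. We then run the algorithm of Suurballe and Tarjan~\cite{ST84} from $s$ on this subgraph. On $O(n)$ edges it takes $O(n\log n)$ time, and it produces a structure of size $O(n)$ that lists an optimal pair of paths to any target in constant time per edge. Doing this for all sources completes the proofs of Theorems~\ref{thm:det} and~\ref{thm:small}.

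Call an edge \emph{final} for a pair $s\neq t$ if it is the last edge of a shortest path from $s$ to $t$ in $G_{st}$. No backward edge enters $t$, so a final edge is an edge of $G$ outside $\pi(s,t)$.

\begin{lemma}\label{lem:preserver}
Let $H_s$ consist of $T_s$ and one final edge for every pair $(s,t)$ with $t\neq s$ and $c[s,t]<\infty$. Then for every $t\neq s$, the value $c[s,t]$ is the same in $H_s$ and in $G$.
\end{lemma}

\begin{proof}
The tree $T_s$ is a shortest path tree of $H_s$, and the proof of Lemma~\ref{lem:tree} uses only this tree. So that lemma applies to $H_s$ with source $s$. Excesses in $H_s$ are at least those in $G$. We prove the reverse inequality for finite $x[s,t]$, by induction on $(x[s,t],d[s,t])$ in lexicographic order. The case $t=s$ is trivial.

Let $(u,t)$ be the final edge chosen for $t$, and let $\rho$ be its reduced weight. Take a shortest path in $G_{st}$ from $s$ to $t$ that ends with this edge, and let $v$ be the first node of $T_s[u,t]$ on its prefix up to $u$. Then $v\neq t$, and Lemma~\ref{lem:tree} gives $x[s,t]=x[s,v]+\rho$.

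If $\rho>0$, then $x[s,v]<x[s,t]$. If $\rho=0$, then $d[s,u]<d[s,t]$. As $v$ is an ancestor of $u$ (possibly $u$ itself) or a proper ancestor of $t$, this gives $d[s,v]<d[s,t]$. In both cases the induction hypothesis applies to $v$. By Lemma~\ref{lem:tree}(a) in $H_s$, the reduced distance from $s$ to $u$ in the residual graph of $H_s$ for $(s,t)$ is at most $x[s,v]$. Appending $(u,t)$ completes the step.
\end{proof}

\paragraph{Maintaining final edges.}
Algorithm~\ref{alg:main} stores an edge with every finite off-diagonal entry of $X$. Initially the edge stored with $X[s,t]$ is $(s,t)$. It is changed only when a round \emph{strictly} decreases $X[s,t]$. In that case, let $y$ be a witness for the product that attains $F'_S[s,t]$, and let $K'=T^t[y,s]$.
\begin{itemize}
\item If $t\in K'$, store the last edge of $\pi(y,t)$.
\item Otherwise, let $v'\in K'$ attain $R_t(y,s)$, and copy the edge stored with $X[v',t]$.
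\end{itemize}
Here $R_t$ and the copied edge refer to the state at the start of the round. With standard structures for ancestor and path-minimum queries in trees, this adds $O(n^2\log n)$ time per round.

\begin{lemma}\label{lem:final}
Whenever $s\neq t$ and $X[s,t]=x[s,t]<\infty$, the stored edge is final for $(s,t)$.
\end{lemma}

\begin{proof}
We first note a consequence of the positivity of the weights.
\begin{itemize}
\item[$(*)$] If $a\neq b$ and $G_{sb}$ has a path of reduced weight zero from $a$ to $b$, then $d[s,a]<d[s,b]$.
\end{itemize}
Indeed, until the path first meets $\pi(s,b)$ it uses original edges of reduced weight zero, and each of them increases $d[s,\cdot]$. The node where it meets $\pi(s,b)$ is either closer to $s$ than $b$ is, or is $b$ itself, reached after at least one edge.

We use induction on the rounds. The claim is clear for the initial matrix. An exact entry is never changed, so consider the round in which $X[s,t]$ becomes exact, with witness $y\notin\{s,t\}$. Below, $X$ denotes the matrix at the start of this round. All the inequalities in the first paragraph of the proof of Lemma~\ref{lem:bridge} must be equalities for $y$. That is,
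\[
d[s,y]+L_s(y,t)=d_{st}[s,y],\qquad d[y,t]+R_t(y,s)=d_{st}[y,t],\qquad d_{st}[s,y]+d_{st}[y,t]=d_{st}[s,t].
\]
We construct a shortest walk from $s$ through $y$ to $t$ in $G_{st}$ that ends with the stored edge and does not visit $t$ earlier. Removing its cycles then gives the required path.

\emph{From $s$ to $y$.} Let $K$ and $\mu$ be as in the proof of Lemma~\ref{lem:tree}, and let $v\in K$ attain $L_s(y,t)$. Then $X[s,v]=x[s,v]=\mu$. Since $X[s,t]>x[s,t]$, we have $v\neq t$. A shortest path from $s$ to $v$ in $G_{sv}$ consists of an entry path of reduced weight $\mu$, followed by a path of reduced weight zero.

Suppose that this entry path ends at $t$. Applying $(*)$ to the rest of the path gives $d[s,t]<d[s,v]$. Also $x[s,t]=\mu$, so a shortest path from $y$ to $t$ in $G_{st}$ has reduced weight zero, and $(*)$ gives $d[s,y]<d[s,t]$. But $v$ is an ancestor of $y$ or a proper ancestor of $t$, so $d[s,v]<d[s,t]$, a contradiction. Hence the entry path ends at another node of $K$. The tree walk from there to $y$ avoids $t$ too, since $t$ is the end of the tree path $K$ opposite to $y$.

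\emph{From $y$ to $t$.} If $t\in K'$, then $\pi(y,t)$ and $\pi(s,t)$ share only $t$. So $\pi(y,t)$ is a path in $G_{st}$, and it is shortest by~\eqref{eq:mirror}. It ends with the stored edge.

If $t\notin K'$, then by~\eqref{eq:mirror} the entry $X[v',t]$ is exact and $v'$ minimizes $x[\cdot,t]$ on $K'$. By induction, some shortest path from $v'$ to $t$ in $G_{v't}$ ends with the copied edge. Take the suffix of this path from its last node in $K'$. By the mirror image of the proof of Lemma~\ref{lem:tree}, a tree walk from $y$ inside $K'$ followed by this suffix is a shortest walk from $y$ to $t$ in $G_{st}$. Since $t\notin K'$, it visits $t$ only at its end, through the copied edge.
\end{proof}

\section{Discussion}\label{s-discuss}

So far the graph was directed, the weights were positive and the paths were edge-disjoint. We now derive the other versions and the converse reductions, and then mention what remains open.

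\paragraph{Node-disjoint paths and undirected graphs.}
Theorem~\ref{thm:variants} follows from the usual transformations, with some care to keep the weights positive and small.

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
Replace every node $v$ by an edge $(v^-,v^+)$ of weight $1$, and every edge $(u,v)$ by an edge $(u^+,v^-)$ of weight $2w(u,v)-1$. A path $P$ from $s$ to $t$ becomes a path from $s^+$ to $t^-$ of weight $2w(P)-1$. Two such paths are edge-disjoint exactly when the original paths are distinct and share only $s$ and $t$. So it suffices to solve edge-disjoint APDP in the new graph.

The new weights are less than $2M$. For Theorem~\ref{thm:small} we must check that APSP is still called only with weights at most $M$. The distance from $u^+$ to $v^-$ is $2d[u,v]-1$ for $u\neq v$, and the distance from $u^+$ to $u^-$ is $\min_{(v,u)\in E}2(d[u,v]+w(v,u))-1$. The other distances are obtained by adding edges of weight $1$ at the ends. Hence all distances in the new graph follow from $d$ in $O(n^2)$ time. Every other call to APSP is made through Lemma~\ref{lem:product}, where we double $\ell$ instead of $M$.

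If $G$ is undirected, replace each edge by two opposite directed edges. An optimal edge-disjoint pair cannot use both of them: removing the two would leave a lighter $0/1$ flow of value $2$, and this flow contains two edge-disjoint paths. Two node-disjoint paths from $s$ to $t$ cannot use both of them either. So in both versions the optimum is unchanged.
\end{proof}

\paragraph{From APSP to disjoint paths.}
The converse reduction only has to make the second path free of conflicts.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The first statement follows from Theorems~\ref{thm:small} and~\ref{thm:variants}. For the second, take two disjoint copies of $G$, with nodes $v^1$ and $v^2$. For every $v$ add nodes $v^0,v^3$ and the edges $(v^0,v^1)$, $(v^0,v^2)$, $(v^1,v^3)$, $(v^2,v^3)$, each of weight $1$. Every path from $s^0$ to $t^3$ has weight at least $d[s,t]+2$, and each copy provides a path of exactly this weight. So $c[s^0,t^3]=2d[s,t]+4$ for both kinds of disjointness.
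\end{proof}

With polynomially bounded weights, undirected APDP is also equivalent to APSP. Indeed, APSP reduces to $O(\log n)$ distance products, in which $\infty$ may be replaced by a large finite number. Let $A,B$ have entries in $\{0,\ldots,U\}$. Form a graph with a node for each row of $A$, a node for each column of $B$, and two nodes for each inner index $y$. Join both copies of $y$ to row $i$ by edges of weight $A[i,y]+U+1$, and to column $j$ by edges of weight $B[y,j]+U+1$. A path from row $i$ to column $j$ has either two edges and weight at most $4U+2$, or at least four edges and weight at least $4U+4$. Hence $c[i,j]=2(A\star B)[i,j]+4U+4$.

\paragraph{Zero and negative weights.}
Corollary~\ref{cor:det} extends to directed graphs with polynomially bounded integer weights of any sign and no negative cycles. Compute the distances by repeated squaring, and use Johnson's reweighting~\cite{Joh77} to obtain nonnegative weights $w'$. This changes each $c[s,t]$ by a known amount. Then solve APDP for the positive weights $2nw'+1$. Two paths have fewer than $2n$ edges in total, so an optimal pair for these weights is also optimal for $w'$. Its weight under $w'$ is found by dividing by $2n$ and rounding down.

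\paragraph{Open problems.}
In undirected graphs with weights in $\{1,\ldots,M\}$, APSP takes only $\Ot(Mn^\omega)$ time~\cite{Sei95,SZ99}. Our reduction produces directed instances even from an undirected input, and we do not know whether undirected APDP can be solved within this bound. We also do not know whether three or more disjoint paths can be handled in truly subcubic time. Lemma~\ref{lem:tree} relies on the fact that the first paths to all targets form a tree, and optimal pairs of paths have no such structure in general.

\end{document}
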